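# Regularity of FI_G-modules from a single transposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Church–Ellenberg–Ramos regularity bound for $\mathrm{FI}_G$-modules, for every group $G$ and every commutative ring. The proof consists of two short inductions on elements of free modules. It uses no shift or derivative functor, no Koszul complex, no spectral sequence and no structure theory of acyclic modules. It yields the sharp form of the bound directly.

## 1. Introduction

Fix a commutative ring $k$ and a group $G$. The objects of $\mathrm{FI}_G$ are the finite sets. A morphism $X\to Y$ is a pair $(f,g)$, where $f\colon X\to Y$ is injective and $g\colon X\to G$ is any map. Composition is
$$(f,g)\circ(f',g')=\bigl(ff',\ x\mapsto g'(x)\,g(f'(x))\bigr).$$
We regard an ordinary injection as a morphism with $g\equiv1$. A *module* is a functor $X\mapsto V_X$ from $\mathrm{FI}_G$ to $k$-modules. Put $\deg V=\sup\{|X|:V_X\ne0\}$, with $\sup\emptyset=-\infty$.

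Every non-invertible morphism into $X$ factors through an inclusion $X\setminus x\subset X$. So the quotient of $V$ by the images of all non-invertible morphisms is
$$H_0(V)_X=V_X\Big/\sum_{x\in X}\operatorname{im}(V_{X\setminus x}\to V_X).$$
Let $H_i$ be the left derived functors of $H_0$, and put $\operatorname{reg}V=\sup_{i\ge1}(\deg H_i(V)-i)$.

**Theorem A.** *Let $V$ be a module with $\deg H_0(V)\le d$ and $\deg H_1(V)\le r$, where $r\in\mathbb Z$ and $d\in\mathbb Z\cup\{\infty\}$. Put*
$$N=r+\min(d,\,r-1).$$
*Then $\deg H_i(V)\le N+i-1$ for all $i\ge1$. In particular,*
$$\operatorname{reg}V\le r+\min(r,d)-1.$$

The last inequality is the main theorem of Ramos [R, Theorem A].

### Earlier results and proofs

Sam and Snowden [SS] proved that finitely generated FI-modules in characteristic zero have finite regularity. (FI is the case $G=1$.) Church and Ellenberg [CE] proved $\operatorname{reg}V\le r+d-1$ for FI over any ring. Ramos [R] extended their method to $\mathrm{FI}_G$. Bahran [B1, Theorem A] obtained the bound $N-1$ for FI and showed that it is optimal.

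The proofs known to me are of two kinds.

1. Church–Ellenberg and Ramos first prove a saturation theorem [CE, Theorem E]. This takes an intricate argument with ideals of $\mathbb Z[S_n]$ and families of sets counted by Catalan numbers. They then pass to regularity through the derived functors of the iterated derivative and a Grothendieck spectral sequence.

2. Li [L], Gan [G] and Church [C] apply the derivative $D$ and bound regularity and torsion together, by induction on $d$.

The shortest is Church's one-page note, written for FI. It takes from [CE] the action of $D$ on free modules, the computation of the derived functors of $D$, and the theorem that a Koszul complex computes $H_*$. It combines these through a two-row spectral sequence and obtains the bound $r+d-1$. To replace $d$ by $\min(r,d)$ when $r$ bounds $\deg H_1$, both [R] and [G] use a further reduction, due to Li and Yu [LY], that removes an acyclic quotient of $V$.

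### What is new

The contribution is the proof, not the bound. I keep the saturation property of Church and Ellenberg and replace both halves of their argument.

- **Lemma 1** proves saturation. The new idea is to strengthen the statement by an auxiliary set $C$. It then follows from one induction whose step uses one transposition.
- **Lemma 2** passes saturation from a module to its syzygies. In derived-functor form this fact is due to [CE]; see [B2, Theorem 1.3]. Here it is a few lines of linear algebra.

None of the inputs to Church's proof listed above is needed, nor is the Li–Yu reduction. The only homological tool is the long exact sequence of derived functors, and $G$ needs no separate treatment. Sections 2 and 3 contain the entire proof, starting from the definitions.

Section 4 is a supplement. It deduces the other three theorems in the introduction of [R].

## 2. Free modules

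A module is *free* if it is a direct sum of modules $M(m)=k[\operatorname{Hom}([m],-)]$, where $[m]=\{1,\dots,m\}$. Free modules are projective by Yoneda's lemma. If $\deg H_0(V)\le d$, then induction on $|X|$ shows that $V$ is generated in degrees $\le d$. Hence $V$ is a quotient of a free module whose summands all have $m\le d$.

Let $Q$ be free. Then $Q_X$ has a basis consisting of the morphisms $(f,g)\colon[m]\to X$ in the various summands. Call these *monomials*, and call $\operatorname{im}f$ the *support* of $(f,g)$. For $Y\subseteq X$ we identify $Q_Y$ with the span of the monomials in $Q_X$ supported in $Y$. Thus $W_Y\subseteq W_X$ for every submodule $W\subseteq Q$.

For $B\subseteq X$ put
$$W_X^B=\sum_{b\in B}W_{X\setminus b}.$$
Let $\pi_B\colon Q_X\to Q_X$ be the linear map that keeps the monomials whose support contains $B$ and kills the others. It is compatible with the inclusions $Q_Y\subseteq Q_X$ for $B\subseteq Y$. It need not preserve $W_X$. Checking on monomials gives
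$$\ker\pi_B=Q_X^B\supseteq W_X^B,\qquad \pi_\emptyset=\mathrm{id},\qquad \pi_B\pi_C=\pi_B\ \text{ for } C\subseteq B.$$

The long exact sequence of $0\to W\to Q\to Q/W\to0$ gives
$$H_1(Q/W)_X\cong\frac{W_X\cap Q_X^X}{W_X^X},\qquad H_{i+1}(Q/W)\cong H_i(W)\quad(i\ge1).\tag{1}$$

**Definition.** A submodule $W\subseteq Q$ is *$n$-saturated* if
$$W_X\cap Q_X^B=W_X^B\qquad\text{whenever } B\subseteq X \text{ and } |X|>n.$$

The inclusion $\supseteq$ always holds. Taking $B=X$ and using (1), we see that
$$W\subseteq Q\text{ is $n$-saturated}\ \Longrightarrow\ \deg H_1(Q/W)\le n.\tag{2}$$

## 3. Proof of Theorem A

The basic observation is this. If $v\in W_{X\setminus c}$ and no monomial of $v$ involves $b$, then $v=(b\,c)v\in W_{X\setminus b}$. The following induction reduces everything to that situation.

**Lemma 1.** *Let $Q$ be free with generators in degrees $\le d$. Let $W\subseteq Q$ be a submodule with $\deg H_1(Q/W)\le r$. Then $W$ is $N$-saturated, where $N=r+\min(d,r-1)$.*

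*Proof.* We prove the following statement. Its case $C=\emptyset$ is the lemma.

> $(*)$ Let $C\subseteq B\subseteq X$ with $|X|+|C|>N$. If $w\in W_X$ and $\pi_Bw=0$, then $\pi_Cw\in\pi_C(W_X^B)$.

We use induction on $|X\setminus B|$. If $C=B$ or $|C|>d$, then $\pi_Cw=0$ and there is nothing to prove. So assume that $|C|\le d$ and that there is a point $b\in B\setminus C$.

Suppose first that $B=X$. If $|X|\le r$, then $|C|\le\min(d,r-1)$, which contradicts $|X|+|C|>N$. So $|X|>r$. Hence $H_1(Q/W)_X=0$, and $w\in W_X^X$ by (1).

Now suppose that $B\ne X$, and choose $c\in X\setminus B$.

*Step 1: add $c$ to $B$.* We have $\pi_{B\cup c}w=0$. The inductive hypothesis for $C\subseteq B\cup c\subseteq X$ gives
$$\pi_Cw=\pi_C(u+w'),\qquad u\in W_X^B,\quad w'\in W_{X\setminus c}.$$
Applying $\pi_B$ to this equation shows that $\pi_Bw'=0$.

*Step 2: remove $c$ from $X$ and add $b$ to $C$.* This preserves $|X|+|C|$ and lowers $|X\setminus B|$. So the inductive hypothesis for $C\cup b\subseteq B\subseteq X\setminus c$ applies to $w'$. It gives
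$$w'=u'+v,\qquad u'\in W_{X\setminus c}^B,\quad v\in W_{X\setminus c},\quad \pi_{C\cup b}\,v=0.$$

*Step 3: swap $b$ and $c$.* No monomial of $\pi_Cv$ has $b$ or $c$ in its support. So the transposition $\tau=(b\,c)$ fixes $\pi_Cv$. Also $\tau$ commutes with $\pi_C$, because $b,c\notin C$. Therefore $\pi_Cv=\pi_C(\tau v)$, and
$$\pi_Cw=\pi_C(u+u'+\tau v).$$
Since $\tau v\in W_{X\setminus b}$, all three summands lie in $W_X^B$. ∎

**Lemma 2.** *Let $\varphi\colon P\to Q$ be a map of free modules with image $W$ and kernel $Z$. If $W\subseteq Q$ is $n$-saturated, then $Z\subseteq P$ is $(n+1)$-saturated.*

*Proof.* Fix $X$ with $|X|>n+1$. We show by induction on $|B|$ that every $z\in Z_X\cap P_X^B$ lies in $Z_X^B$. If $B=\emptyset$, then $z=0$. Otherwise write $B=A\sqcup\{c\}$ and
$$z=p+p',\qquad p\in P_{X\setminus c},\quad p'\in P_X^A.$$
The element $\varphi(p)\in W_{X\setminus c}$ equals $-\varphi(p')\in Q_X^A$, so it is killed by $\pi_A$. Since $|X\setminus c|>n$, saturation gives $\varphi(p)\in W_{X\setminus c}^A$. Thus $\varphi(p)=\varphi(q)$ for some $q\in P_{X\setminus c}^A$. Now
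$$z=(p-q)+(p'+q).$$
The first term lies in $Z_{X\setminus c}$. The second therefore lies in $Z_X\cap P_X^A$, which is $Z_X^A$ by induction. ∎

*Proof of Theorem A.* Write $V=Q_0/W_1$, with $Q_0$ free on generators of degrees $\le d$. For $i\ge1$, choose a free module $Q_i$ and a surjection $Q_i\to W_i$, and let $W_{i+1}$ be its kernel.

By Lemma 1, $W_1\subseteq Q_0$ is $N$-saturated. By Lemma 2 and induction, $W_i\subseteq Q_{i-1}$ is $(N+i-1)$-saturated. By (1), $H_i(V)\cong H_1(Q_{i-1}/W_i)$. By (2), this has degree at most $N+i-1$. ∎

## 4. Supplement: Theorems B, C and D of Ramos

### Acyclic modules

Call $V$ *acyclic* if $H_i(V)=0$ for all $i\ge1$. Call $W\subseteq Q$ *saturated* if it is $n$-saturated for every $n\in\mathbb Z$. If $H_1(Q/W)=0$, then in Lemma 1 and Theorem A we may take $d=\infty$ and $r$ arbitrarily negative. Thus
$$H_1(Q/W)=0\ \Longrightarrow\ W\text{ is saturated and }Q/W\text{ is acyclic}.\tag{3}$$

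The next statement appears in [LY], [R] and [G] under finiteness hypotheses. We need none. The operator $\theta$ in the proof comes from [CE].

**Proposition 3.** *If $H_i(V)=0$ for some $i\ge1$, then $V$ is acyclic.*

*Proof.* By (3) and dimension shifting, it suffices to show that $H_2(V)=0$ implies $H_1(V)=0$. Write $V=Q/W$ and $W\cong P/Z$, with $Q$ and $P$ free. Then $H_1(W)=0$, so $Z\subseteq P$ is saturated.

We first claim that for $X\subseteq Y$ and $c\in Y\setminus X$,
$$W_{Y\setminus c}\cap W_Y^X\subseteq W_{Y\setminus c}^X.\tag{4}$$
An element of the left side has lifts $p\in P_{Y\setminus c}$ and $q\in P_Y^X$. Then
$$p-q\in Z_Y\cap P_Y^{X\cup c}=Z_{Y\setminus c}+Z_Y^X.$$
So $\pi_X(p-z)=0$ for some $z\in Z_{Y\setminus c}$. Thus $p-z$ is a lift lying in $P_{Y\setminus c}^X$, which proves (4).

Now let $w\in W_X\cap Q_X^X$. Put $Y=X\sqcup X'$, where $X'=\{x':x\in X\}$ is a copy of $X$. Consider
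$$\theta=\prod_{x\in X}\bigl(1-(x\,x')\bigr).$$
Its factors commute, and the factor indexed by $x$ kills $Q_{X\setminus x}$. Hence $\theta w=0$. In the expansion of $\theta w$, each term other than $w$ lies in $W_{Y\setminus x}$ for some $x\in X$. So $w\in W_Y^X$.

Removing the points of $X'$ one at a time by (4) gives $w\in W_X^X$. By (1), $H_1(V)=0$. ∎

Let $G_m=\operatorname{Aut}([m])$. For a $kG_m$-module $U$, put $M(U)=M(m)\otimes_{kG_m}U$. Direct sums of such modules are called *relatively projective*. A module is *$\sharp$-filtered* if it has a finite filtration with relatively projective factors.

Since $G_m$ acts freely on $\operatorname{Hom}([m],X)$, the functor $U\mapsto M(U)$ is exact. It takes free modules to free modules, and $H_0(M(U))$ is $U$ placed in degree $m$. Applying it to a free resolution of $U$ shows that $M(U)$ is acyclic. Hence $\sharp$-filtered modules are acyclic.

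**Theorem B.** *For $V$ generated in finite degree, the following are equivalent.*

- (a) *$V$ is $\sharp$-filtered.*
- (b) *There is a finite chain of surjections from $V$ to $0$ with relatively projective kernels.*
- (c) *$V$ is acyclic.*
- (d) *$H_1(V)=0$.*
- (e) *$V$ has a finite resolution by acyclic modules generated in finite degree.*
- (f) *$H_i(V)=0$ for some $i\ge1$.*

*Proof.* Conditions (a) and (b) are equivalent by passing between submodules and quotients. Conditions (c), (d) and (f) are equivalent by Proposition 3. Clearly (c) implies (e). An acyclic resolution of length $\ell$ gives $H_{\ell+1}(V)=0$, so (e) implies (f). We have seen that (a) implies (c).

It remains to show that (d) implies (a). We use induction on a bound $m$ for the generating degree; if $m<0$ then $V=0$. Let $V'\subseteq V$ be generated by the elements of degree $<m$. Put $T=V/V'$ and $U=T_{[m]}$. There is an exact sequence
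$$0\to K\to M(U)\to T\to0$$
in which $K$ vanishes in degrees $\le m$. So $H_1(T)\cong H_0(K)$ vanishes in degrees $\le m$.

Since $H_1(V)=0$, the module $H_1(T)$ also embeds in $H_0(V')$, which vanishes in degrees $\ge m$. Hence $H_0(K)=0$, so $K=0$ and $T\cong M(U)$. Then $H_2(T)=0$, so $H_1(V')=0$, and induction applies to $V'$. ∎

### Shifts and Hilbert functions

Define the shift by $(S_sV)_X=V_{X\sqcup[s]}$, where morphisms are extended by the identity on $[s]$. Define the derivative by $DV=\operatorname{coker}(V\to S_1V)$. Following [R], write $H_1^{D^a}$ for the first left derived functor of $D^a$, and put
$$\partial\mathrm{reg}\,V=\sup_{a\ge1}\deg H_1^{D^a}(V).$$
The following is Ramos's effective form of Nagpal's shift theorem [N].

**Theorem C.** *Let $V,d,r,N$ be as in Theorem A, with $d<\infty$. Then $\partial\mathrm{reg}\,V\le N-1$. For $s\ge0$, the module $S_sV$ is $\sharp$-filtered if and only if $s>\partial\mathrm{reg}\,V$.*

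*Proof.* A morphism $[m]\to X\sqcup[s]$ consists of a subset $I\subseteq[m]$, a morphism $I\to[s]$ and a morphism $[m]\setminus I\to X$. Morphisms out of $X$ leave the first two unchanged. So $S_sM(m)$ is free with generators in degrees $\le m$. Thus the exact functor $S_s$ preserves free modules, and $S_sV$ is generated in degrees $\le d$.

Write $V=Q/W$ as in Lemma 1. Let $X=[s]\sqcup B$ with $|B|=a$. Both $(D^aV)_{[s]}$ and $H_0(S_sV)_B$ are naturally isomorphic to $V_X/\sum_{b\in B}\operatorname{im}V_{X\setminus b}$. Taking first derived functors gives
$$H_1^{D^a}(V)_{[s]}\ \cong\ \frac{W_X\cap Q_X^B}{W_X^B}\ \cong\ H_1(S_sV)_B.\tag{5}$$
These groups vanish for $a=0$. By Lemma 1 they vanish for $s+a>N$. Hence $\partial\mathrm{reg}\,V\le N-1$.

By (3) and (5), if a module has $H_1=0$, then so do all its shifts. So $H_1(S_sV)=0$ if and only if $H_1(S_tV)=0$ for all $t\ge s$. By (5), this says exactly that $s>\partial\mathrm{reg}\,V$. Now apply Theorem B. ∎

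**Theorem D.** *Let $V,d,r,N$ be as in Theorem C. Suppose that $G$ is finite, $k$ is a field and $V$ is finitely generated. Then $\dim_kV_{[n]}$ agrees with a rational polynomial in $n$ for all nonnegative $n\ge N$, and in particular for $n\ge r+\min(r,d)$.*

*Proof.* Put $s=\max(N,0)$. By Theorem C and the proof of Theorem B, $S_sV$ has a finite filtration with factors $M(U_m)$ for $0\le m\le d$. Each $U_m$ is a subquotient of $V_{[m+s]}$, so it is finite-dimensional. The free $G_m$-set $\operatorname{Hom}([m],X)$ has $\binom{|X|}{m}$ orbits. Hence
$$\dim_kV_{[n]}=\sum_{m=0}^{d}\binom{n-s}{m}\dim_kU_m\qquad\text{for all } n\ge s.\qquad∎$$
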